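\documentclass{amsart}

\usepackage{amsfonts, amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\dd}{\mathcal{D}}
\newcommand{\kk}{\mathcal{K}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Bounded Fatou components on Markoff cubic surfaces]{Bounded Fatou components on cubic surfaces of Markoff type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the group generated by the three Vieta involutions of the cubic surface $x^2+y^2+z^2-xyz=Ax+By+Cz+D$ can have bounded Fatou components, which answers a question of Rebelo and Roeder. Such components exist on the Markoff surface $x^2+y^2+z^2-xyz=D$ for all large $D$ whose argument stays away from $0$ and $\pi$. For a non-empty open set of parameters $(A,B,C,D)$, there are infinitely many orbits of them. The components we find have trivial stabilisers in the monodromy group of the sixth Painlev\'e equation, and they are also components of the Bowditch set of the one-holed torus or the four-holed sphere.
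\end{abstract}

\maketitle

\section{Introduction}

The dynamics of the affine cubic surfaces
\begin{equation}\label{surface}
S=\{(x,y,z)\in\cc^3 : x^2+y^2+z^2-xyz=Ax+By+Cz+D\}
\end{equation}
arises in several parts of geometry. The defining equation is quadratic in each variable, and exchanging its two roots gives three involutions of $S$. When $A=B=C=0$, the surface parametrises the ${\rm SL_2}(\cc)$-characters of a one-holed torus with boundary trace $D-2$. In general it parametrises characters of a four-holed sphere with fixed boundary traces. In both cases the involutions generate the action of the mapping class group, up to finite index; see \cite{Bow}, \cite{Can} and \cite{Gol}. The subgroup $\Gamma$ of words of even length also describes the monodromy of the sixth Painlev\'e equation; see \cite{CL} and \cite{Iwa}.

Bowditch \cite{Bow} studied the case $A=B=C=D=0$ by following decreasing traces through a trivalent tree. This led him to his \textit{Q-conditions}, which define an open invariant set containing the quasi-Fuchsian characters. The theory was extended to arbitrary $D$ by Tan, Wong and Zhang \cite{TWZ}, and to all parameters by Maloni, Palesi and Tan \cite{MPT}. Rebelo and Roeder \cite{RR} then developed a Fatou--Julia theory for $\Gamma$. They showed that the Julia set is connected, that the Fatou components are Kobayashi hyperbolic and that, for generic parameters, a bounded Fatou component would have a cyclic stabiliser. They left open whether a bounded Fatou component exists for any choice of parameters; see also their problem list \cite{RRQ}. The closest phenomenon known to us occurs in dimension one, where linear slices of quasi-Fuchsian space can have infinitely many components \cite{KY}. These are, however, cut out of unbounded subsets of $S$.

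We will show that bounded Fatou components do exist, and that they are common. For the one-holed torus, given $\varepsilon>0$, there is one for every sufficiently large $D$ with $|\im D|\ge\varepsilon|D|$ (Theorem~\ref{torus}). For a non-empty open set of parameters $(A,B,C,D)\in\cc^4$, there are infinitely many $\Gamma$-orbits of them (Theorem~\ref{many}). All of these components have trivial stabilisers in $\Gamma$. In particular, the Ahlfors Finiteness Theorem \cite{Ahl}, by which the domain of discontinuity of a finitely generated Kleinian group has finitely many orbits of components, has no analogue for these actions.

Both constructions start from the known fact that a point lies in the Julia set as soon as one of its traces lies in $[-2,2]$. This condition defines a real hypersurface with boundary, and in general one can simply walk around it. We find places where several of these hypersurfaces meet, away from their boundaries, so as to enclose a small polytope. We then verify the Q-conditions at a point inside it.

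\medskip

Section 2 recalls the Fatou set, the tree on which traces are recorded, and the results of \cite{Bow} and \cite{TWZ} that we need.

Section 3 contains a ping pong estimate for the three involutions, and from it we derive a criterion for the existence of a bounded Fatou component.

In Section 4 we apply this criterion to the one-holed torus, where the polytope is a product of two triangles.

In Section 5 we allow all four parameters to vary, and use a sequence of simplices to obtain infinitely many orbits of bounded components. We finish with the consequences for the Bowditch set.

\section{Background}

Fix $A,B,C,D\in\cc$, and let $S$ be as in \eqref{surface}. This is a normal surface with finitely many singular points. The sign convention of \cite{MPT} and \cite{RR} is obtained by negating $x,y,z$ and $A,B,C$. The \textit{Vieta involutions} of $S$ are
\begin{align*}
s_x(x,y,z)&=(A+yz-x,\;y,\;z),\\
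s_y(x,y,z)&=(x,\;B+xz-y,\;z),\\
s_z(x,y,z)&=(x,\;y,\;C+xy-z).
\end{align*}
They define an action of the free product $\Gamma^*=\langle s_x\rangle*\langle s_y\rangle*\langle s_z\rangle$ on $S$. The words of even length form a free subgroup $\Gamma$ of index two.

A point of $S$ belongs to the \textit{Fatou set} if it has a neighbourhood on which every sequence in $\Gamma$ has a subsequence converging locally uniformly, either to a holomorphic map or to infinity. This set is open and $\Gamma^*$-invariant. Its connected components are the \textit{Fatou components}, and its complement is the \textit{Julia set}. A subset of $S$ is \textit{bounded} if it is bounded in $\cc^3$.

\medskip

Let $T$ be the trivalent tree with vertex set $\Gamma^*$ in which $\gamma$ is joined to $s\gamma$ by an edge labelled $s$, for each $s\in\{s_x,s_y,s_z\}$. A \textit{region} is a bi-infinite path in $T$ whose labels alternate between two of the involutions. Each vertex lies in three regions, which determine it, and each edge lies in two. Two regions are \textit{neighbours} if they share an edge.

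Given $p\in S$, we place the triple $\gamma p$ at the vertex $\gamma$. Along any region, the coordinate corresponding to the missing label is constant, and we call it the \textit{value} of the region at $p$. Up to sign, the values are the traces of the essential non-peripheral simple closed curves. Replacing $p$ by another point of its $\Gamma^*$-orbit permutes the values.

Consider the region of value $z$ through the vertex carrying $(x,y,z)$. Its neighbours form a bi-infinite sequence, and their values $u_n$ satisfy
\begin{equation}\label{rec}
u_0=x,\qquad u_1=y,\qquad u_{n+1}-zu_n+u_{n-1}=A_n,
\end{equation}
where $A_n=A$ for odd $n$ and $A_n=B$ for even $n$. If $z=\nu+\nu^{-1}\neq\pm2$, then
\begin{equation}\label{sol}
u_n=c_n+\alpha\nu^n+\beta\nu^{-n}
\end{equation}
for some $\alpha,\beta\in\cc$, where $(c_n)$ is the sequence of period two with
\begin{equation}\label{centre}
c_0=\frac{2A+Bz}{4-z^2},\qquad c_1=\frac{2B+Az}{4-z^2}.
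\end{equation}
In terms of $\alpha,\beta$ and $z$, the equation of $S$ reads
\begin{equation}\label{ab}
(4-z^2)\alpha\beta=h(z),\quad\text{where}\quad h(z)=Cz+D-z^2+\frac{A^2+B^2+ABz}{4-z^2}.
\end{equation}
Similar formulae hold around every region, after permuting $A,B$ and $C$.

The following fact is known (see \cite{RR}); we include its short proof.

\begin{prop}\label{wall}
If some region has value in $[-2,2]$ at $p$, then $p$ lies in the Julia set.
\end{prop}
\begin{proof}
By invariance and symmetry, we may assume that $p=(x,y,z)$ with $z\in[-2,2]$. The equation of $S$ is monic in $x$, so every number close to $z$ is the third coordinate of a point of $S$ close to $p$. Since the Julia set is closed, we may therefore assume that $z\neq\pm2$.

The element $g=s_ys_x$ satisfies $g^np=(u_{2n},u_{2n+1},z)$, and this sequence is bounded because $|\nu|=1$. On the other hand, $h$ is a non-zero rational function. So there are points $p'\in S$ arbitrarily close to $p$ whose third coordinate is neither real nor a zero of $h$. At such a point $|\nu|\neq1$ and $\alpha\beta\neq0$, so $g^np'\to\infty$. Hence no subsequence of $(g^n)$ converges near $p$, either to a holomorphic map or to infinity.
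\end{proof}

We say that $p\in S$ satisfies the \textit{Q-conditions} if
\begin{enumerate}[label={$(\roman*)$}]
\item no region has value in $[-2,2]$ at $p$;
\item for every $K>0$, only finitely many regions have value of modulus at most $K$ at $p$.
\end{enumerate}
The set of such points is the \textit{Bowditch set}. For the one-holed torus, it is enough to look at the set $\Omega(p)$ of regions whose value at $p$ has modulus at most $2$:

\begin{prop}\label{twz}
Suppose that $A=B=C=0$ and $D\neq4$, and let $p\in S$.
\begin{enumerate}[label={$(\arabic*)$}]
\item Any two regions in $\Omega(p)$ are joined by a chain of successive neighbours in $\Omega(p)$.
\item If $\Omega(p)$ is finite and no region has value in $[-2,2]$ at $p$, then $p$ satisfies the Q-conditions.
\end{enumerate}
\end{prop}
\begin{proof}
These are the connectedness and Fibonacci growth theorems of \cite[Section 3]{TWZ}, which generalise \cite[Theorems 1 and 2]{Bow}.
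\end{proof}

\section{Escaping edges and bounded components}

In this section we give a criterion for a Fatou component to be bounded. The first two results are versions of arguments from \cite{Bow}, \cite{TWZ} and \cite{MPT}. We prove them here because we need to know how the estimates depend on $A,B$ and $C$.

Removing a directed edge $e$ separates $T$ into two subtrees. A region lies \textit{beyond} $e$ if it is contained in the subtree into which $e$ points. Given $p\in S$ and $L>2$, we say that $e$ is \textit{$L$-escaping} if the values of the regions beyond $e$ all have modulus at least $L$, and only finitely many of these regions have value in any given bounded set.

Set $M=\max\{|A|,|B|,|C|\}$ and
$$E_x=\{(x,y,z)\in S : 4\le|y|\le|x|,\ \ 4\le|z|\le|x|,\ \ |xy|\ge4M,\ \ |xz|\ge4M\},$$
and define $E_y$ and $E_z$ by permuting the coordinates. The next lemma also holds after any such permutation.

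\begin{lem}\label{pingpong}
Suppose that a vertex of $T$ carries $q=(x,y,z)$. Let $e$ be the edge labelled $s_x$ leaving this vertex, and write $s_xq=(x',y,z)$.
\begin{enumerate}[label={$(\arabic*)$}]
\item If $s_xq\in E_x$, then $e$ is $|x'|$-escaping.
\item If $|y|,|z|\ge4$ and $|yz|\ge4\max\{|x|,M\}$, then $s_xq\in E_x$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $(x',y,z)\in E_x$, and put $y'=B+x'z-y$. Both $|B|$ and $|y|$ are at most $|x'z|/4$, so $|y'|\ge|x'z|/2\ge2|x'|$. It follows that $s_y(E_x)\subseteq E_y$, and that the largest modulus of a coordinate is at least doubled. The same is true for every ordered pair of distinct coordinates. By induction, a region beyond $e$ at distance $d$ from the terminal vertex of $e$ has value of modulus at least $2^d|x'|$. This proves $(1)$.

Under the hypotheses of $(2)$ we have $|x'|\ge|yz|/2\ge2\max\{|y|,|z|\}$. Hence $|x'y|$ and $|x'z|$ are at least $|yz|\ge4M$, as required.
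\end{proof}

\begin{prop}\label{qfatou}
A point $p\in S$ which satisfies the Q-conditions lies in the Fatou set.
\end{prop}
\begin{proof}
Choose $K\ge8$ with $K^2\ge4M$ and with $K$ larger than the moduli of the coordinates of $p$. Call a region \textit{small} if its value at $p$ has modulus at most $K$. There are finitely many small regions. Around each of them, formula \eqref{sol} holds with $|\nu|\neq1$, and with $\alpha\beta\neq0$ since the values of the neighbours tend to infinity in both directions. The quantities in \eqref{sol} vary continuously. Hence there is a connected neighbourhood $V$ of $p$ on which
\begin{itemize}
\item each small region has value outside $[-2,2]$ and of modulus at most $2K$;
\item each neighbour of a small region is either small or has value of modulus greater than $K$.
\end{itemize}

Let $X$ be a region which is neither small nor a neighbour of a small region. The shortest path from the vertex $1$ to $X$ has a first edge $e$ lying in no small region. The two regions containing $e$ are neighbours of the third region at its initial vertex, and that region is small. Since $K^2\ge4\max\{2K,M\}$, Lemma~\ref{pingpong} shows that the value of $X$ has modulus at least $4$ throughout $V$.

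Thus every coordinate of every element of $\Gamma$ omits $[-2,2]$ on $V$, and the result follows from Montel's Theorem.
\end{proof}

We call an open set $W\subseteq S$ a \textit{trap} if, at every point of its boundary in $S$, some region has value in $[-2,2]$.

\begin{cor}\label{criterion}
A Fatou component which meets a trap $W$ is contained in $W$. If $W$ is bounded and $p\in W$ satisfies the Q-conditions, then $p$ lies in a bounded Fatou component whose stabiliser in $\Gamma$ is trivial.
\end{cor}
\begin{proof}
By Proposition~\ref{wall}, the boundary of $W$ is disjoint from the Fatou set, and this gives the first statement. By Proposition~\ref{qfatou}, the point $p$ then lies in a Fatou component $U\subseteq W$. Suppose that $\gamma\in\Gamma$ stabilises $U$. The triples $\gamma^np$ are bounded, so the Q-conditions imply that there are only finitely many vertices $\gamma^n$. Since $\Gamma$ is free, $\gamma=1$.
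\end{proof}

\section{The one-holed torus}

Throughout this section $A=B=C=0$. Suppose that a region has value $r$, and that two consecutive neighbours have values $w_0=a$ and $w_1=b$. By \eqref{rec}, its $j$-th neighbour has value
$$w_j=b[j]-a[j-1],$$
where $[0]=0$, $[1]=1$ and $[j+1]=r[j]-[j-1]$ for all $j\in\zz$. If $r=\nu+\nu^{-1}$, then $(\nu-\nu^{-1})[j]=\nu^j-\nu^{-j}$. We also have
\begin{equation}\label{cheb}
[j]^2-r[j][j-1]+[j-1]^2=1.
\end{equation}

When $b$ is large, a second neighbour of small value can only occur if $\nu$ is close to a root of unity. We need this in the following form.

\begin{lem}\label{resonance}
Let $r,a,b\in\cc$ and $j\in\zz\setminus\{0\}$ vary along a sequence, in such a way that $b\to\infty$ while $|r|,|a|,|w_j|\le2$.
\begin{enumerate}[label={$(\arabic*)$}]
\item We have $[j]\to0$ and $\im r\to0$.
\item Suppose also that $|\im r|\ge c|r-r_0|>0$, where $c>0$ is constant and $r_0=2\cos(\pi/q)$ for a fixed $q\in\{2,3\}$. Then eventually $j=ql$ with $l\in\zz$, and
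\begin{align*}
(-1)^lw_j&=a(1+o(1))-(q-1)\,l\,(r-r_0)\,b\,(1+o(1)),\\
(-1)^lw_{j+1}&=b(1+o(1)).
\end{align*}
\end{enumerate}
\end{lem}
\begin{proof}
Equation \eqref{cheb} gives $|[j-1]|\le3|[j]|+1$. Hence $|b||[j]|\le4+6|[j]|$, and so $[j]\to0$. As $\nu^{\pm1}$ are bounded, $\nu^j-\nu^{-j}\to0$, and therefore $\nu^{2j}\to1$. Since $j\neq0$, this forces $|\nu|\to1$, which proves $(1)$.

In case $(2)$ it follows that $r\to r_0$. We may then write $\nu=\exp(i\pi/q+\psi)$, where $\psi\to0$ and
$$r-r_0=2i\sin(\pi/q)\,\psi\,(1+o(1)).$$
The hypothesis on $\im r$ implies that eventually $|\re\psi|\ge c|\psi|/2$. Now $\nu^{2j}\to1$ gives $j\re\psi\to0$, hence $j\psi\to0$, and hence $e^{2\pi ij/q}\to1$. So eventually $j=ql$, and then
$$[j]=\frac{(-1)^l\sinh(j\psi)}{\sinh(i\pi/q+\psi)}=(-1)^{l+1}\,\frac{q\,l\,(r-r_0)}{2\sin^2(\pi/q)}\,(1+o(1)).$$
In the same way, $[j\pm1]=\pm(-1)^l+o(1)$. It remains to note that $q/(2\sin^2(\pi/q))=q-1$ for $q=2,3$.
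\end{proof}

In the next two lemmas we put $D=Z^2$ and let $Z$ run through a sequence with
$$|Z|\to\infty,\qquad\arg Z\to\theta\in(0,\pi/2).$$
For $p=(x,y,z)\in S$ we write $s_yp=(x,y',z)$, so that
\begin{equation}\label{vieta}
y+y'=xz,\qquad yy'=x^2+z^2-Z^2.
\end{equation}
Let $Y$ and $Y'$ be the regions with these values $y$ and $y'$. We will work very close to $y=y'=1$, using the rescaled coordinates
$$\omega=Z^2(y-1),\qquad\omega'=Z^2(y'-1).$$
Let $n_j$ be the values of the neighbours of $Y$, indexed so that
$$n_0=x,\quad n_1=z,\quad n_2=yz-x,\quad n_3=(y^2-1)z-xy,\quad n_4=yn_3-n_2.$$
Some vertex carries the three values $y,n_3,n_4$, so $\hat y=n_3n_4-y$ is also the value of a region. We define $W$ to be the set of points $p\in S$ such that
\begin{equation}\label{box}
|\omega|<2,\qquad|\omega'|<2,\qquad|z-Z|<1,
\end{equation}
and such that the inequalities
\begin{equation}\label{signs}
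\im y<0,\qquad\im n_3>0,\qquad\im\hat y>0
\end{equation}
hold both at $p$ and at $s_yp$. Finally, let
$$\Delta=\{\omega\in\cc : \im(e^{-2i\theta}\omega)<0,\ \ \im(e^{-i\theta}(\omega-1))>0,\ \ \im\omega<0\}.$$
This is the open triangle with vertices $0$, $1$ and $-e^{2i\theta}$.

\begin{lem}\label{trap1}
For large $Z$, the set $W$ is a bounded trap.
\end{lem}
\begin{proof}
Consider the points of $S$ which satisfy the non-strict form of \eqref{box}. This set is preserved by $s_y$, which exchanges $\omega$ and $\omega'$, and all the estimates below are uniform on it. By \eqref{vieta} we have $Zx=2+o(1)$ and $z^2-Z^2=O(1)$, so $z-Z=o(1)$. In particular $W$ is bounded. Moreover,
$$n_2=Z(1+o(1)),\qquad Zn_3=2(\omega-1)+o(1),\qquad n_4=-Z(1+o(1)),$$
and so $\hat y=1-2\omega+o(1)$. Therefore
\begin{equation}\label{asym}
\begin{aligned}
|Z|^2\im y&=\im(e^{-2i\theta}\omega)+o(1),\\
|Z|\im n_3&=2\im(e^{-i\theta}(\omega-1))+o(1),\\
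\im\hat y&=-2\im\omega+o(1).
\end{aligned}
\end{equation}

Let $p$ be a boundary point of $W$. By \eqref{asym}, both $\omega$ and $\omega'$ are within $o(1)$ of $\overline{\Delta}$, which lies in the closed unit disc. So the inequalities \eqref{box} are strict at $p$, and one of $y,n_3,\hat y$ must be real at $p$ or at $s_yp$. Now $y=1+o(1)$ and $n_3=o(1)$. If $\hat y$ is real, then $\omega$ is within $o(1)$ of $\overline{\Delta}\cap\rr=[0,1]$, so $\hat y$ is within $o(1)$ of $[-1,1]$. In each case some region has value in $[-2,2]$.
\end{proof}

\begin{lem}\label{point1}
For large $Z$, the set $W$ contains a point which satisfies the Q-conditions.
\end{lem}
\begin{proof}
Take $\omega=\omega'=(1-e^{2i\theta})/3$, the centroid of $\Delta$, and put $y=1+\omega/Z^2$. The equation $z^2+4y^2/z^2=Z^2+y^2$ has a solution $z=Z+o(1)$. With $x=2y/z$ we obtain a point $p=(x,y,z)\in S$ fixed by $s_y$, and $p\in W$ for large $Z$ by \eqref{asym}. For every $l\in\zz$, this choice of $\omega$ gives
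\begin{equation}\label{sector}
\left|\im\left(e^{-i\theta}(1-l\omega)\right)\right|=\frac{|2l-3|}{3}\sin\theta\ge\frac{\sin\theta}{9}(1+|l|)\ge\frac{\sin\theta}{9}|1-l\omega|.
\end{equation}

We explore $\Omega(p)$ in three steps, starting from $Y$. Lemma~\ref{resonance} applies to arbitrary sequences, so the error terms below are uniform over all the regions under consideration.

First consider the neighbours of $Y$ in $\Omega(p)$. Since $\im(e^{-2i\theta}\omega)\neq0$, we can apply Lemma~\ref{resonance}$(2)$ with $q=3$ and $(r,a,b)=(y,x,z)$. It shows that each such neighbour has index $3l$ for some $l\in\zz$, and that
\begin{equation}\label{first}
(-1)^ln_{3l}=\frac{2}{Z}(1-l\omega)(1+o(1)),\qquad(-1)^ln_{3l+1}=Z(1+o(1)).
\end{equation}
Here we have used \eqref{sector} to combine the two error terms. These formulae clearly hold for $l=0$ as well. Call this neighbour $X_l$. By \eqref{sector} again, $|\im n_{3l}|\ge\frac{1}{10}|n_{3l}|\sin\theta>0$.

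Next consider the neighbours in $\Omega(p)$, other than $Y$, of a region $X_l\in\Omega(p)$. We apply Lemma~\ref{resonance}$(2)$ with $q=2$ and $(r,a,b)=(n_{3l},y,n_{3l+1})$. By \eqref{first}, each such neighbour has index $2m\neq0$ and value given by
$$(-1)^mw_{2m}=1+o(1)-2m(1-l\omega)(1+o(1)),$$
while $w_{2m+1}=\pm Z(1+o(1))$. As $|w_{2m}|\le2$, the product $m(1-l\omega)$ is bounded, and so
$$(-1)^mw_{2m}=1-2m(1-l\omega)+o(1).$$
If $l=0$ then this forces $m=1$, and the neighbour is $Y'$. If $l\neq0$, then we call the neighbour $Y_{l,m}$. The imaginary part of its value has modulus at least $|\im\omega|>0$.

Finally, the region $Y_{l,m}$ has two consecutive neighbours with values $n_{3l}$ and $w_{2m+1}$. Its own value stays away from $\rr$, so Lemma~\ref{resonance}$(1)$ shows that $X_l$ is its only neighbour in $\Omega(p)$.

Since $s_yp=p$, the automorphism $\gamma\mapsto\gamma s_y$ of $T$ preserves values and exchanges $Y$ with $Y'$. So the same description applies starting from $Y'$. The regions we have found form a subset of $\Omega(p)$ which is closed under passing to neighbours in $\Omega(p)$. By Proposition~\ref{twz}$(1)$, this subset is all of $\Omega(p)$.

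None of these regions has real value. Each of them has only finitely many neighbours in $\Omega(p)$, because Lemma~\ref{resonance}$(1)$ requires $[j]$ to be small, whereas $|[j]|\to\infty$ as $|j|\to\infty$ when $r$ is not real. Hence $\Omega(p)$ is finite, and Proposition~\ref{twz}$(2)$ completes the proof.
\end{proof}

\begin{thm}\label{torus}
For every $\varepsilon>0$ there is $D_0>0$ with the following property. If $|D|\ge D_0$ and $|\im D|\ge\varepsilon|D|$, then the surface
$$x^2+y^2+z^2-xyz=D$$
has a bounded Fatou component. This component meets the Bowditch set, and its stabiliser in $\Gamma$ is trivial.
\end{thm}
\begin{proof}
Otherwise the conclusion fails along a sequence $D\to\infty$ with $|\im D|\ge\varepsilon|D|$. After applying complex conjugation if necessary and passing to a subsequence, we may assume that $\arg D\to2\theta\in(0,\pi)$. This contradicts Lemmas~\ref{trap1} and~\ref{point1} and Corollary~\ref{criterion}.
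\end{proof}

For instance, the theorem applies to $x^2+y^2+z^2-xyz=Ni$ for all large integers $N$. In this case $\Delta$ is the right-angled triangle with vertices $0$, $1$ and $-i$, and the coordinates $y$ and $y'$ differ from $1$ by less than $2/N$ on the whole component.

\section{Generalisations and applications}

We now allow all four parameters to vary, and show that a single surface can carry infinitely many orbits of bounded Fatou components. We take $D=-Ct$, where $C$ is large and $A,B,t$ are bounded. On bounded sets, $S$ is then close to the plane $z=t$, on which $s_x$ and $s_y$ act by affine maps. The traps come from five consecutive terms of \eqref{rec}.

For $z\in\cc\setminus\rr$ with $\re z<0$, set
$$\rho(z)=\frac{2+|z|}{\min\{1,\,2|\re z|,\,|\im z|\}}.$$

\begin{lem}\label{simplex}
Suppose that $z\notin\rr$ and $\re z<0$, and let $(u_n)$ satisfy the recurrence in \eqref{rec}. If five consecutive terms $u_n$ have non-negative imaginary part, then each of them has modulus at most $2\rho(z)^3\max\{|A|,|B|\}$.
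\end{lem}
\begin{proof}
Write $\rho=\rho(z)\ge2$ and $m=\max\{|A|,|B|\}$. We may assume that the terms are $u_{-2},\dots,u_2$. Adding the recurrences for $n=\pm1$ and subtracting $\bar z$ times the one for $n=0$ gives
$$u_{-2}+u_2-2(\re z)(u_{-1}+u_1)+(2+|z|^2)u_0=A_{-1}+A_1-\bar zA_0.$$
All the coefficients on the left are positive. Taking imaginary parts, we obtain $0\le\im u_n\le\rho m$ for $|n|\le2$. For $|n|\le1$, the imaginary part of the recurrence then gives
$$|\im z|\,|\re u_n|\le m+(2+|z|)\rho m,$$
so $|u_n|\le(\rho^2+\frac32\rho)m\le2\rho^2m$. Finally, $|u_{\pm2}|\le m+2(1+|z|)\rho^2m\le2\rho^3m$.
\end{proof}

To verify the Q-conditions, we must control the edges leaving the region of value $z$. There are two cases, according to whether $x$ and $y$ are of moderate size or large.

\begin{lem}\label{sides}
Fix $b,\sigma>0$ and a compact set $\kk\subset\cc\setminus[-2,2]$, and put $\eta=(1-e^{-\sigma})/2$. The following holds whenever $|A|,|B|\le1$ and $|C|$ is sufficiently large. Suppose that a vertex carries $(x,y,z)$ with $|z|\le b$, and let $e$ be the edge labelled $s_z$ leaving it.
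\begin{enumerate}[label={$(\arabic*)$}]
\item If $x,y\in\kk$, then $e$ is $4$-escaping.
\item If $|x|,|y|\ge4/\eta$ and $\bigl|\log|xy/C|\bigr|\ge\sigma$, then $e$ is $\max\{|x|,|y|\}$-escaping.
\end{enumerate}
\end{lem}
\begin{proof}
For $(1)$, write $x=\nu+\nu^{-1}$ with $|\nu|>1$, and define $[k]$ as in Section 4 with $r=x$. The neighbours of the region of value $x$ have values $w_j$, where $w_{-1}=z$, $w_0=y$, and $w_{j+1}-xw_j+w_{j-1}$ equals $C$ for even $j$ and $B$ for odd $j$. Put
$$P_{2k-1}=[k]^2,\qquad P_{2k}=[k][k+1].$$
Then $P_{-1}=P_0=0$. By \eqref{cheb} and the recurrence for $[k]$, the expression $P_{j+1}-xP_j+P_{j-1}$ equals $1$ for even $j$ and $0$ for odd $j$. So $w_j-CP_j$ solves a recurrence whose data are bounded independently of $C$, and \eqref{sol} shows that it is $O(|\nu|^j)$ for $j\ge1$. On the other hand, $|P_j|/|\nu|^j$ is bounded below by a positive constant for $j\ge1$ and $x\in\kk$. Hence there is $\kappa>0$, depending only on $\kk$, such that for large $|C|$ we have
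$$|w_j|\ge\kappa|C||\nu|^j\qquad\text{for all }j\ge1.$$

For each $j\ge1$, Lemma~\ref{pingpong} now applies at the vertex carrying the values $x,w_j,w_{j+1}$. It shows that the edge labelled $s_x$ leaving this vertex is $|w_j|$-escaping. The same argument applies with $x$ and $y$ exchanged. Every region beyond $e$ either is one of the neighbours just considered or lies beyond one of these edges, and this proves $(1)$.

For $(2)$, put $z'=C+xy-z$. For large $|C|$ we have
$$|z'|\ge2\eta\max\{|C|,|xy|\}-b\ge\eta\max\{|C|,|xy|\}.$$
Thus $|z'|\ge4\max\{|x|,|y|\}$, and both $|z'x|$ and $|z'y|$ are at least $4|C|=4M$. So $(x,y,z')\in E_z$, and Lemma~\ref{pingpong}$(1)$ applies.
\end{proof}

We call a triple $(A,B,z)\in\cc^3$ \textit{admissible} if $z\notin\rr$, $\re z<0$ and
$$\im c_0>0,\qquad\im c_1>0,\qquad2\rho(z)^3\max\{|A|,|B|\}<1,$$
where $c_0$ and $c_1$ are given by \eqref{centre}. These conditions are open. They hold, for example, when $z=-1+i$ and $A=B=(2-z)i/1000$, in which case $c_0=c_1=i/1000$. By Lemma~\ref{simplex}, an admissible triple has $|c_0|,|c_1|<1$.

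\begin{thm}\label{many}
Every admissible triple has a neighbourhood $N'$ for which there is $C_0>0$ with the following property. If $(A,B,t)\in N'$, $|C|>C_0$ and $D=-Ct$, then $S$ has infinitely many bounded Fatou components lying in distinct $\Gamma^*$-orbits. Each of these meets the Bowditch set and has trivial stabiliser in $\Gamma$. In particular, this holds for a non-empty open set of parameters $(A,B,C,D)\in\cc^4$.
\end{thm}
\begin{proof}
For non-real $z$, let $\nu=\nu(z)$ be the solution of $\nu+\nu^{-1}=z$ with $|\nu|>1$. We begin by choosing some constants, none of which will depend on $C$.

At the given triple, choose $a_0\neq0$ so that $c_m+a_0\nu^m\notin[-2,2]$ for all $m\in\zz$. This excludes only countably many segments. As $m\to\infty$ these numbers tend to infinity, and as $m\to-\infty$ they approach the non-real numbers $c_0$ and $c_1$. Both limits are locally uniform in the data. Hence there are $\delta,\sigma\in(0,1)$ and a compact neighbourhood $N=N_1\times\dd$ of the given triple, consisting of admissible triples and with $\dd$ a closed disc, such that
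\begin{equation}\label{avoid}
\log|\nu|\ge4\sigma\qquad\text{and}\qquad{\rm dist}\bigl(c_m+a\nu^m,[-2,2]\bigr)\ge2\delta
\end{equation}
for all $(A,B,z)\in N$, $m\in\zz$ and $a\in\{a_0,e^{2\sigma}a_0\}$. Let $\Lambda$ be the maximum of $|\nu|$ on $\dd$, and let $\eta$ be as in Lemma~\ref{sides}. Choose $R\ge4/\eta$ with $2\log(R/(R-2))\le\sigma/2$, and set
$$\kk=\{u\in\cc : |u|\le\Lambda(R+2)+2,\ \ {\rm dist}(u,[-2,2])\ge\delta\}.$$
Let $N'=N_1\times\dd'$, where $\dd'$ is a smaller disc about the given third coordinate whose closure lies in the interior of $\dd$. From now on $(A,B,t)\in N'$, $D=-Ct$, and $|C|$ is large in terms of the choices above.

We first construct the traps. For $j\in\zz$, let $W_j$ be the set of points of $S$ such that $z$ is in the interior of $\dd$ and $\im u_n>0$ whenever $|n-j|\le2$. On the closure of $W_j$, Lemma~\ref{simplex} gives $|u_n|<1$ for these $n$. The equation of $S$, at the vertex carrying $u_j,u_{j+1}$ and $z$, then bounds $|C||z-t|$ independently of $C$. So for large $|C|$, the coordinate $z$ stays in the interior of $\dd$ on this closure. At a boundary point of $W_j$, one of the five values $u_n$ must therefore be real, and it lies in $(-1,1)$. Thus each $W_j$ is a trap, and $W_0$ is bounded.

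Next we construct the points. On $\dd$ we have $h(z)=C(z-t)+O(1)$, so $h$ has a zero $z_*$ in the interior of $\dd$ by Rouch\'e's Theorem. For each of the two values of $a$, the numbers
\begin{equation}\label{prog}
\log|a^2\nu^{2m+1}/C|,\qquad m\in\zz,
\end{equation}
form an arithmetic progression with common difference at least $8\sigma$. The two progressions differ by $4\sigma$. So we can fix $a$ such that, for $\nu=\nu(z_*)$, the progression avoids $(-2\sigma,2\sigma)$. For large even $k$, Hurwitz's Theorem provides a solution $z_k$ of
$$(4-z^2)\,a^2\,\nu(z)^{-2k}=h(z),$$
with $z_k\to z_*$ as $k\to\infty$. By \eqref{ab}, there is a point $p_k\in S$ with third coordinate $z_k$ at which
$$u_n=c_n+a\nu^{n-k}+a\nu^{-n-k},$$
where $c_n$ and $\nu$ are now evaluated at $z_k$. Note that $u_{-n}=u_n$ and $c_n=c_{n-k}$.

We claim that $p_k$ satisfies the Q-conditions for large $k$. We may assume that $|a\nu^{-k}|\le\delta$ and that the progression \eqref{prog} avoids $(-3\sigma/2,3\sigma/2)$. For $n\ge0$, it follows from \eqref{avoid} that
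$${\rm dist}(u_n,[-2,2])\ge\delta,\qquad|u_n-a\nu^{n-k}|\le2.$$
If $|u_n|$ and $|u_{n+1}|$ are both at least $R$, then $\log|u_nu_{n+1}/C|$ is within $\sigma/2$ of a term of \eqref{prog}. So Lemma~\ref{sides}$(2)$ applies at the vertex carrying $u_n,u_{n+1}$ and $z_k$. Otherwise $u_n$ and $u_{n+1}$ both lie in $\kk$, and Lemma~\ref{sides}$(1)$ applies there. By symmetry the same alternative holds for $n<0$. As $|n|\to\infty$ we have $u_n\to\infty$, so the second case occurs only finitely often. Every region is the region of value $z_k\notin\rr$, or one of its neighbours, or lies beyond one of the edges leaving it. This proves the claim.

Since $|u_n-c_n|\le2|a||\nu|^{|n|-k}$, there is $m_0$, independent of $k$, such that $\im u_n>0$ at $p_k$ whenever $|n|\le k-m_0$. Hence $p_k\in W_j$ for $|j|\le k-m_0-2$. By Corollary~\ref{criterion}, the Fatou component $U_k$ of $p_k$ is bounded, has trivial stabiliser in $\Gamma$, and is contained in all of these traps. In particular, $|u_n|<1$ throughout $U_k$ for $|n|\le k-m_0$.

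For a Fatou component $U$, consider the number of regions whose value has modulus less than $1$ throughout $U$. This depends only on the $\Gamma^*$-orbit of $U$. For $U_k$ it is finite, because $p_k$ satisfies the Q-conditions, and it is at least $2(k-m_0)+1$. The components $U_k$ therefore lie in infinitely many orbits.
\end{proof}

These results can be restated purely in terms of traces, without reference to normal families.

\begin{prop}\label{same}
A Fatou component $U$ which meets the Bowditch set is a connected component of the Bowditch set.
\end{prop}
\begin{proof}
By Proposition~\ref{wall}, the value of every region omits $[-2,2]$ on $U$. So these functions form a normal family on $U$, by Montel's Theorem. Along any sequence of distinct regions they tend to infinity at a point of $U$ satisfying the Q-conditions, and hence at every point of $U$. Thus $U$ lies in the Bowditch set. By Proposition~\ref{qfatou}, the Bowditch set lies in the Fatou set, and the result follows.
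\end{proof}

\begin{cor}
For $D$ as in Theorem~\ref{torus}, the Bowditch set of characters of the one-holed torus with boundary trace $D-2$ has a bounded component. For the parameters of Theorem~\ref{many}, the Bowditch set of the corresponding relative character variety of the four-holed sphere has infinitely many mapping class group orbits of bounded components.
\end{cor}

We end by noting two limits of these constructions. The triangle $\Delta$ degenerates when $D$ is real, so Theorem~\ref{torus} says nothing about real boundary traces. Also, we have not decided whether a bounded Fatou component can have an infinite stabiliser; by the proof of Corollary~\ref{criterion}, such a component would be disjoint from the Bowditch set.

\end{document}
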